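\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[left=2.55cm, right=2.55cm, bottom=3cm, top=3cm]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\numberwithin{equation}{section}

\newcommand{\ddbar}{i\partial\bar\partial}
\DeclareMathOperator{\vol}{Vol}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title[A short proof of local noncollapsing]{A short proof of local noncollapsing for complex Monge-Amp\`ere equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the local volume noncollapsing theorem of Guo and Song, with its sharp exponent. It uses Yau's theorem, the H\"ormander-Tian inequality and one integration by parts. No $L^\infty$ estimate, Green's function or curvature bound is needed, and the entropy has to be bounded only on the ball in question.
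\end{abstract}

\maketitle

\section{Introduction}

Perelman \cite{P} showed that along the Ricci flow, a curvature bound on a geodesic ball keeps the volume of that ball from being too small. Guo and Song \cite{GS} found a counterpart for degenerating families of K\"ahler metrics with prescribed volume form. They assume a lower bound for the Ricci curvature near the ball and an entropy bound for the volume form.

\medskip

Their proof starts from the $L^\infty$ estimate for complex Monge-Amp\`ere equations, which is due to Ko\l{}odziej \cite{K} and was extended to nef classes in \cite{FGS, GPTW}. It continues with a barrier argument and the Laplacian and volume comparison theorems. Guo, Phong, Song and Sturm \cite{GPSS1, GPSS2}, Guedj and T\^o \cite{GT} and Vu \cite{V} later removed the Ricci assumption, with a loss in the exponent. Recently W. Zhang and Y. Zhang \cite{ZZ} recovered the sharp exponent without it, for $n\ge2$, by proving a weak-type estimate for the Green's function and then an optimal Sobolev inequality. These works also build on the $L^\infty$ estimate. The purpose of this paper is to show that the volume estimate has a direct proof which bypasses all of this theory.

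\medskip

Let $(X,\omega_X)$ be a compact connected K\"ahler manifold of complex dimension $n\geq 1$, and let $\chi$ be a smooth closed real $(1,1)$-form in a nef class. For $t\in(0,1]$ put
$$\hat\omega_t=\chi+t\,\omega_X,\qquad V_t=\int_X\hat\omega_t^n,\qquad V=\int_X\omega_X^n.$$
Given $F\in C^\infty(X)$ with $\int_Xe^F\omega_X^n=V$, let $\omega_t=\hat\omega_t+\ddbar\varphi_t$ be the K\"ahler metric solving
\begin{equation}\label{eqn:MA}
(\hat\omega_t+\ddbar\varphi_t)^n=\frac{V_t}{V}\,e^F\omega_X^n,\qquad \sup_X\varphi_t=0.
\end{equation}
We write $g_t=\omega_t(\cdot,J\cdot)$ for the Riemannian metric and $F_+=\max(F,0)$.

\begin{theorem}\label{thm:main}
Let $p>n$, $t\in(0,1]$, $z_0\in X$ and $R_0\in(0,1]$. If
\begin{equation}\label{eqn:entropy}
\int_{B_{g_t}(z_0,R_0)}e^FF_+^p\,\omega_X^n\le E,
\end{equation}
then
\begin{equation}\label{eqn:volume}
\frac{\vol_{g_t}\big(B_{g_t}(z_0,R_0)\big)}{\vol_{g_t}(X)}\ge c\,R_0^{\frac{2np}{p-n}},
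\end{equation}
where $c>0$ depends only on $n,p,\omega_X,\chi$ and $E$.
\end{theorem}

The left side of \eqref{eqn:entropy} is bounded in terms of $\|e^F\|_{L^1(\log L)^p}$, for each of the usual definitions of this norm. Hence Theorem \ref{thm:main} contains \cite[Theorem 1.1]{GS}. The hypothesis $\mathrm{Ric}(g_t)\ge-K^2/R_0^2$ on $B_{g_t}(z_0,2R_0)$ made there is not used, and $c$ does not depend on $K$.

\smallskip

Under a global entropy bound, the Ricci-free estimate \eqref{eqn:volume} is that of \cite{ZZ}, and our contribution is the proof. We do not reprove their Sobolev inequality. Local hypotheses like \eqref{eqn:entropy} were studied by Vu \cite{V} and by Do, Nguyen and Vu \cite{DNV}, who assume in addition an $L^\infty$ bound on the potential (relative to the envelope in \cite{DNV}) and do not obtain the sharp exponent. As far as we know, the estimate under \eqref{eqn:entropy} alone is new.

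\smallskip

The idea of the proof is as follows. Suppose a ball of radius $r$ has normalized volume $m$. By Yau's theorem there is a function $u$ with $\Delta u\gtrsim m^{-1/n}$ on the ball. Its $L^p$ norm there is bounded, so its average size on the ball is $\lesssim m^{-1/p}$. If the ball is doubling, an integration by parts shows that this average size is also $\gtrsim r^2m^{-1/n}$. Thus $r^2\lesssim m^{1/n-1/p}$, which is \eqref{eqn:volume}. Doubling costs nothing, because it holds at the scale where the volume ratio is smallest. Only the average size of $u$ matters, and this is why no $L^\infty$ estimate is needed.

The individual devices are known. Auxiliary Monge-Amp\`ere equations come from Chen-Cheng \cite{CC} and Guo-Phong-Tong \cite{GPT}. They are combined with the H\"ormander-Tian and Young inequalities in \cite{GPT, GS}, as in our Step 3. The integration by parts is a variant of the Caccioppoli inequality behind Yau's $L^p$ Liouville theorem \cite{Y1}. Passing to a doubling scale is familiar from Perelman's noncollapsing theorem \cite[\S13]{KL}.

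\smallskip

A packing argument turns Theorem \ref{thm:main} into a distance bound.

\begin{corollary}\label{cor:main}
Let $p>n$ and let $U\subset X$ be open with $\int_Ue^FF_+^p\,\omega_X^n\le E$. There is $C=C(n,p,\omega_X,\chi,E)$ such that for all $t\in(0,1]$:
\begin{enumerate}
\item if $U=X$, then $\mathrm{Diam}(X,g_t)\le C$;
\item if $U\ne X$, then $d_{g_t}(z,X\setminus U)\le C$ for every $z\in U$.
\end{enumerate}
\end{corollary}

Part (1) is known from \cite{GPSS2, V}. Part (2) is proved in \cite{V} for bounded potentials.

\smallskip

Section \ref{section 2} contains the whole proof of Theorem \ref{thm:main}. Section \ref{section 3} shows that \eqref{eqn:volume} is sharp in every dimension, and section \ref{section 4} gives Corollary \ref{cor:main} and the case of $L^q$ densities.

\section{Proof of Theorem \ref{thm:main}}\label{section 2}

We quote two classical results, both of which are also used in \cite{GS}.

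\smallskip

\noindent{\bf Yau's theorem} \cite{Y2}. {\em Let $\omega$ be a K\"ahler form on $X$ and let $\rho>0$ be smooth with $\int_X\rho\,\omega^n=\int_X\omega^n$. Then there is $u\in C^\infty(X)$ with $\omega+\ddbar u>0$ and $(\omega+\ddbar u)^n=\rho\,\omega^n$.}

\smallskip

\noindent{\bf The H\"ormander-Tian inequality} \cite{H}, \cite[Proposition 2.1]{Ti}. {\em For each $A>0$ there are $\alpha,C_0>0$, depending only on $(X,\omega_X)$ and $A$, such that $\int_Xe^{-\alpha\psi}\omega_X^n\le C_0$ for all $\psi\in C^\infty(X)$ with $A\omega_X+\ddbar\psi\ge0$ and $\sup_X\psi=0$.}

\smallskip

We also need an elementary Riemannian lemma. Here $C_p$ denotes constants that depend only on $p$.

\begin{lemma}\label{lemma:cacc}
Let $(M,g)$ be a closed Riemannian manifold, $\mu$ a positive constant multiple of its volume measure, $B_r=B_g(z_0,r)$ and $p>1$. If $u\in C^\infty(M)$ satisfies $\Delta_gu\ge\Lambda>0$ on $B_{2r}$, then
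\begin{equation}\label{eqn:cacc}
\Lambda r^2\le C_p\,\frac{\mu(B_{2r})}{\mu(B_r)}\Big(\frac1{\mu(B_r)}\int_{B_{2r}}|u|^p\,d\mu\Big)^{1/p}.
\end{equation}
\end{lemma}

\begin{proof}
Multiplying $u$ and $\Lambda$ by the same positive constant, we may assume $\int_{B_{2r}}|u|^pd\mu=\frac12\mu(B_r)$. By Chebyshev's inequality, $u\ge-1$ on at least half of $B_r$. The smooth positive function $h(s)=(s+\sqrt{1+s^2})^{p-1}$ satisfies
$$h'=\frac{(p-1)h}{\sqrt{1+s^2}}>0,\qquad \frac{h^2}{h'}=\frac{h\sqrt{1+s^2}}{p-1}\le C_p(1+|s|^p).$$
Let $f=(2r-d_g(z_0,\cdot))_+$. It is $1$-Lipschitz, at least $r$ on $B_r$, and zero outside $B_{2r}$. Integrating by parts and completing the square,
\begin{align*}
\tfrac12h(-1)\,\Lambda r^2\mu(B_r)&\le\int_Mf^2h(u)\,\Delta_gu\,d\mu\\
&=-\int_{B_{2r}}\Big(f^2h'(u)|\nabla u|^2+2fh(u)\langle\nabla f,\nabla u\rangle\Big)d\mu\\
&\le\int_{B_{2r}}\frac{h(u)^2}{h'(u)}|\nabla f|^2\,d\mu
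\le C_p\int_{B_{2r}}(1+|u|^p)\,d\mu\le 2C_p\,\mu(B_{2r}).
\end{align*}
This is \eqref{eqn:cacc}, whose last factor now equals $2^{-1/p}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Write $B_r=B_{g_t}(z_0,r)$ and
$$\mu=\frac{\omega_t^n}{V_t}=\frac{e^F\omega_X^n}{V},\qquad N=\frac{2np}{p-n},\qquad\text{so that}\quad\frac2N=\frac1n-\frac1p.$$
Then $\mu$ is the normalized volume measure of $g_t$, and we must show $\mu(B_{R_0})\ge cR_0^N$.

\medskip

\noindent{\bf Step 1.} We choose a scale. Since $g_t$ is smooth and $N>2n$, the ratio $\mu(B_R)/R^N$ tends to $\infty$ as $R\to0$. So among the radii $R=3^{-j}R_0$, $j\ge0$, there is one where this ratio is smallest. Call it $3r$, and put $m=\mu(B_{3r})$. Comparing with the radii $R_0$ and $r$ gives
\begin{equation}\label{eqn:scale}
\frac{\mu(B_{R_0})}{R_0^N}\ge\frac m{(3r)^N},\qquad \mu(B_r)\ge3^{-N}m.
\end{equation}
It therefore suffices to prove $m\ge cr^N$. As $r\le1$, we may assume $2m\le2^{-n}$.

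\medskip

\noindent{\bf Step 2.} We construct a function with large Laplacian on $B_{2r}$. Take a smooth $\eta:X\to[0,1]$ equal to $1$ on $B_{2r}$ and to $0$ outside $B_{3r}$. By Yau's theorem we can solve
$$(\omega_t+\ddbar u)^n=\rho\,\omega_t^n,\qquad\rho=\frac{\eta+m}{\int_X(\eta+m)\,d\mu},$$
with $\omega_t+\ddbar u>0$. We add a constant to $u$ so that $\sup_X(\varphi_t+u)=0$. On $B_{2r}$ we have $\rho^{1/n}\ge(2m)^{-1/n}\ge2$, so the arithmetic-geometric mean inequality gives
\begin{equation}\label{eqn:lap}
\Delta_{g_t}u=2\tr_{\omega_t}(\ddbar u)\ge2n(\rho^{1/n}-1)\ge(2m)^{-1/n}\quad\text{on }B_{2r}.
\end{equation}

\medskip

\noindent{\bf Step 3.} We bound $u$ in $L^p(B_{R_0},\mu)$. Fix $A>0$ with $\chi+\omega_X\le A\omega_X$, so that $\hat\omega_t\le A\omega_X$. The H\"ormander-Tian inequality applies to both $\varphi_t$ and $\psi=\varphi_t+u$. Both are nonpositive, so $|u|\le\max(-\varphi_t,-\psi)$ and
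$$\int_Xe^{\alpha|u|}\omega_X^n\le2C_0.$$
For $s\ge0$, treating the cases $s\le F$ and $s>F$ separately and using $s^p\le p^pe^s$, we have
$$s^pe^F\le F_+^pe^F+p^pe^{2s}.$$
Taking $s=\alpha|u|/2$ and using \eqref{eqn:entropy}, we get
\begin{equation}\label{eqn:Lp}
\int_{B_{R_0}}|u|^p\,d\mu\le\frac1V\Big(\frac2\alpha\Big)^p\big(E+2p^pC_0\big)=:L.
\end{equation}

\medskip

\noindent{\bf Step 4.} Apply Lemma \ref{lemma:cacc} to $u$ on $B_{2r}\subset B_{R_0}$. By \eqref{eqn:scale}, \eqref{eqn:lap} and \eqref{eqn:Lp},
$$(2m)^{-1/n}r^2\le C_p\,3^N\Big(\frac{3^NL}m\Big)^{1/p}.$$
Hence $r^2\le Cm^{1/n-1/p}=Cm^{2/N}$, with $C$ depending only on $n,p,\omega_X,\chi$ and $E$. This is the required bound $m\ge cr^N$.
\end{proof}

\section{An example}\label{section 3}

Guo and Song \cite[Example 3.1]{GS} showed that the exponent is sharp by means of a singular radial metric on a disk. The following smooth variant attains \eqref{eqn:volume}, up to a constant, in every dimension. It plays no role in the proof above.

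\medskip

\noindent{\bf Example 3.1.} On $X=\mathbb{CP}^n\supset\mathbb C^n$ let $\theta_\tau=\ddbar\log(e^{-\tau}+|z|^2)$ for $\tau\ge0$, and let $\omega_X=\theta_0$. Each $\theta_\tau$ is the pull-back of $\omega_X$ by a dilation. Fix $p>n$. For large $T$ put $\epsilon=T^{-p/n}$ and
$$\omega=(1-\epsilon)\,\omega_X+\frac\epsilon T\int_T^{2T}\theta_\tau\,d\tau.$$
This metric solves \eqref{eqn:MA} with $\chi=0$, $t=1$ and $e^F=\omega^n/\omega_X^n$. Let $g$ be its Riemannian metric, $\mu=\omega^n/V$ and $U=\{|z|^2<\epsilon\}$.

With $s=\log|z|^2$ and $\sigma(s)=e^s/(1+e^s)$, we have $\omega=\ddbar\phi(s)$, where
$$\phi'(s)=(1-\epsilon)\sigma(s)+\frac\epsilon T\int_T^{2T}\sigma(s+\tau)\,d\tau.$$
By Stokes' theorem, $\mu(U)=\phi'(\log\epsilon)^n\le(2\epsilon)^n=2^nT^{-p}$.

The eigenvalues of $\theta_\tau$ with respect to $\omega_X$ are $\lambda=(1+|z|^2)/(e^{-\tau}+|z|^2)$, with multiplicity $n-1$, and $e^{-\tau}\lambda^2\le\lambda$. Since $\lambda\le\min(e^\tau,1+|z|^{-2})$, we get $\omega\le e^{2T}\omega_X$ on $X$ and $\omega\le2\omega_X$ outside $U$. Therefore
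$$\frac1V\int_Xe^FF_+^p\,\omega_X^n\le(n\log2)^p+(2nT)^p\mu(U)\le(n\log2)^p+2^n(2n)^p,$$
which is independent of $T$.

On the shell $\{-2T+1\le s\le-T-1\}$, which lies in $U$ for large $T$, we have
$$g\ge\tfrac12\phi''\,ds^2\ge\frac\epsilon{2T}\big(\sigma(s+2T)-\sigma(s+T)\big)ds^2\ge\frac\epsilon{5T}\,ds^2.$$
So every curve crossing the shell has length at least $R_0:=\frac15\sqrt{\epsilon T}=\frac15T^{-\frac{p-n}{2n}}$. Thus $B_g(0,R_0)\subset U$ and
$$\mu\big(B_g(0,R_0)\big)\le2^nT^{-p}=2^n(5R_0)^{\frac{2np}{p-n}},$$
while $R_0\to0$ as $T\to\infty$.

\section{Applications of Theorem \ref{thm:main}}\label{section 4}

\subsection{Distance bounds}

\begin{proof}[Proof of Corollary \ref{cor:main}]
Let $D$ be the diameter in case (1), and $D=d_{g_t}(z,X\setminus U)$ in case (2). We may assume $D\ge1$. Let $\gamma:[0,D]\to X$ be a unit speed minimizing geodesic realizing $D$, with $\gamma(0)=z$ in case (2). The balls $B_{g_t}(\gamma(2j),1)$, for integers $j$ with $0\le2j\le D-1$, are disjoint and contained in $U$. There are more than $(D-1)/2$ of them, and each has normalized volume at least $c$ by Theorem \ref{thm:main}. Hence $D\le1+2/c$.
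\end{proof}

\subsection{Densities in $L^q$}

Suppose $\int_{B_{g_t}(z_0,R_0)}e^{qF}\omega_X^n\le E'$ for some $q>1$ and $R_0\in(0,1]$. Since $e^FF_+^p\le C_{p,q}\,e^{qF}$, the hypothesis \eqref{eqn:entropy} holds for every $p>n$. Given $\delta>0$, the choice $p=n+2n^2/\delta$ yields
$$\frac{\vol_{g_t}\big(B_{g_t}(z_0,R_0)\big)}{\vol_{g_t}(X)}\ge c\,R_0^{2n+\delta},\qquad c=c(n,q,\delta,\omega_X,\chi,E')>0.$$
This is the exponent obtained in \cite{GS, GT} from a global $L^q$ bound.

\end{document}
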